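\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm,algpseudocode,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\TT}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\sS}{\mathsf S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar{\mathsf d}}
\newcommand{\unif}{\mathsf{unif}}
\newcommand{\kl}[2]{\operatorname{KL}(#1\,\|\,#2)}
\DeclareMathOperator{\law}{law}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Algorithms for Bethe variational inference\\ via sampling on random lifts}
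\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Bethe approximation, the non-convex variational problem behind loopy belief propagation (BP), is tractable for log-concave graphical models. The potentials are assumed convex and smooth, and the single-site potentials strongly convex. The graph, the arity of the factors and the strength of the interactions are unrestricted. We prove that (1) BP has exactly one fixed point, which is the global minimizer of the Bethe free energy and satisfies a Talagrand inequality, and (2) for real-valued variables, Langevin Monte Carlo on a random lift of the graph computes this minimizer in polynomial time, including on models where BP diverges. Mean-field variational inference is recovered as a limiting case.
\end{abstract}

\section{Introduction}

This paper gives a polynomial-time algorithm for globally minimizing the Bethe free energy of a well-conditioned log-concave graphical model. We begin by placing the problem within the theory of variational inference (VI).

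There are two basic ways to approximate a posterior $\pi\propto\exp(-V)$ variationally \citep{WJ}. \emph{Mean-field} VI searches over product measures, and so discards all dependence. The \emph{Bethe} approximation keeps a joint law for each group of variables that interact in $V$, and asks only that these laws have matching marginals. It is exact on trees, and its stationary points are the fixed points of loopy belief propagation \citep{YFW}.

For mean-field VI, log-concavity of $\pi$ is now known to be enough for computation. \citet{JCP} gave the first end-to-end analysis of a gradient-based method, by optimizing over polyhedral subsets of the Wasserstein space. Other guarantees cover coordinate ascent \citep{AL,LZa}, particle methods \citep{DWZZ} and accelerated proximal methods \citep{Nyl}. These works rest on the fact that the mean-field problem is geodesically convex.

The Bethe problem does not have this property, even for Gaussian targets (Remark~\ref{rmk:nonconvex}), and BP can diverge on three variables (Remark~\ref{rmk:diverge}). Outside the Gaussian and weakly coupled cases, it was not known whether log-concavity rules out spurious fixed points. Even for a homogeneous pairwise model on a regular tree, \citet{LZh} posed this as an open question.

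Our main result is that log-concavity does make the Bethe problem tractable. The reason is that convexity of the individual potentials passes to every \emph{cover} of the factor graph. We use the infinite universal cover to analyze the problem, and a finite random cover to solve it.

\subsection*{Main contributions}

\paragraph*{The Bethe landscape.}
For factors of any arity and variables of any dimension, we prove that there is a unique BP fixed point $b^\star$, and that it minimizes the Bethe free energy (Theorem~\ref{thm:unique}). The free energy grows quadratically in Wasserstein distance away from $b^\star$, at the rate that strong geodesic convexity would have given (Theorem~\ref{thm:growth}).

\paragraph*{End-to-end guarantees.}
For real-valued variables, we show that the marginals and the free energy of a random $N$-fold cover converge to their Bethe values at a polynomial rate in $N$, with polynomial constants (Theorem~\ref{thm:lift}). A cover has the same condition number as the original model, so it can be sampled. This gives an algorithm that uses only gradients of the potentials and is polynomial in the dimension, the arity, the degree, the condition number and the inverse accuracy (Theorem~\ref{thm:alg}). It applies, for example, to Bayesian logistic regression with a Gaussian prior and an arbitrary dense design. To our knowledge, no polynomial-time guarantee for the global Bethe optimum was previously available for non-Gaussian continuous models with strong interactions.

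\paragraph*{Organization.}
Section~\ref{sec:background} reviews the Bethe approximation. Section~\ref{sec:landscape} studies its landscape, and Section~\ref{sec:lifts} presents the algorithm. Section~\ref{sec:apps} treats mean-field VI and non-smooth potentials. Proofs are collected in the appendices.

\subsubsection*{Related work}

For discrete models, uniqueness of the BP fixed point is known under conditions on the graph or on the strength of the potentials \citep{Hes,MK}. The global Bethe optimum can be approximated efficiently for attractive binary models \citep{WeJ,Koe}. For continuous variables, the guarantees of \citet{NW} on graphs with cycles assume that BP is a contraction. Gaussian BP has a much more complete theory \citep{MJW,CH,Wat}, and \citet{MVR} prove convergence of the min-sum algorithm for convex objectives under scaled diagonal dominance. On regular trees, \citet{LZh} prove uniqueness when the confinement is strong relative to the interaction, and \citet{HR} show that a Bethe-type free energy decreases along a nonlinear Langevin flow.

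Several of our tools come from elsewhere. \citet{Von} showed, for finite alphabets, that the Bethe partition function is the growth rate of the \emph{average} partition function of $N$-fold covers; see also the $M$-layer construction of \citet{Alt}. An algorithm needs a statement about a \emph{typical} cover, together with a rate, and this is what we prove. Convexity of covers was related to min-sum message passing by \citet{RT}. Coupling two invariant Gibbs measures by Langevin dynamics is an idea of \citet{FS}. Deducing a Talagrand inequality from a penalized minimization follows \citet{GL}. The comparison of a planted random graph with a uniform one is in the spirit of \citet{AC}.

\section{Background on the Bethe approximation}\label{sec:background}

We consider $d$ variables $x_1,\dots,x_d\in\R^D$ and a finite collection of \emph{factors}. Each factor $a$ has a scope, also written $a$, which is a subset of $[d]$ with at least two elements. Distinct factors may share a scope. The target is $\pi\propto\exp(-V)$, where
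\[
V(x)=\sum_{i=1}^d f_i(x_i)+\sum_a f_a(x_a)\,,\qquad x_a=(x_i)_{i\in a}\,.
\]
The index $\alpha$ ranges over both variables and factors, the scope of variable $i$ being $\{i\}$. The \emph{factor graph} joins $i$ to $a$ when $i\in a$. We let $k\ge1$ bound the size of every scope, and $\Delta\ge1$ bound the number of factors containing any one variable. Our standing assumption is the following.
\begin{enumerate}[label=$(\mathsf{LC})$]
\item\label{LC} Each $f_\alpha$ is convex with $L_\alpha$-Lipschitz gradient, each $f_i$ is $\ell$-strongly convex with $\ell>0$, and $\sum_{\alpha\ni i}L_\alpha\le L$ for every $i$.
\end{enumerate}
We write $\kappa=L/\ell$, and $x^\star$ for the minimizer of $V$. It would not be enough to assume that the sum $V$ is strongly convex, since the Bethe free energy can then be unbounded below \citep{CH}.

A family of \emph{beliefs} $b=(b_\alpha)$ consists of a probability measure $b_\alpha$ for $x_\alpha$, with finite second moment, for every $\alpha$. We write $b\in\LL$ if the $i$-th marginal of $b_a$ is $b_i$ whenever $i\in a$. With $\cH(\mu)=\int\mu\log\mu$, the \emph{Bethe free energy} of $b\in\LL$ is
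\begin{equation}\label{eq:bethe}
\cF(b)=\sum_\alpha\int f_\alpha\dd b_\alpha+\sum_{i=1}^d\cH(b_i)+\sum_a\operatorname{KL}\Bigl(b_a\Bigm\|\bigotimes_{i\in a}b_i\Bigr)\,.
\end{equation}
Bethe VI asks for $\cF^\star=\inf_{\LL}\cF$ and for a minimizer. Mean-field VI is the same problem with each $b_a$ constrained to be a product measure.

We call $b\in\LL$ a \emph{BP fixed point} if there are measurable messages, positive and finite almost everywhere, such that
\begin{equation}\label{eq:bp}
\begin{aligned}
m_{i\to a}&\propto e^{-f_i}\prod_{c\ni i,\ c\ne a}m_{c\to i}\,,&\qquad
m_{a\to i}&\propto\int e^{-f_a}\prod_{j\in a\setminus i}m_{j\to a}\dd x_{a\setminus i}\,,\\
b_i&\propto e^{-f_i}\prod_{a\ni i}m_{a\to i}\,,&
b_a&\propto e^{-f_a}\prod_{i\in a}m_{i\to a}\,.
\end{aligned}
\end{equation}
The BP algorithm iterates the first line.

\begin{remark}[Failure of geodesic convexity]\label{rmk:nonconvex}
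Take two real variables with $f_i(x_i)=\ell x_i^2/2$, and three factors equal to $\beta(x_1-x_2)^2/2$. Put $b_1=b_2=\mathcal N(0,s^2)$, so that varying $s$ traces a Wasserstein geodesic, and minimize over the factor beliefs. The optimal ones are Gaussian, and each contributes
\[
\min_{|\rho|<1}\bigl\{\beta s^2(1-\rho)-\tfrac12\log(1-\rho^2)\bigr\}=\tfrac12+\tfrac12\log(\beta s^2)+o(1)\qquad(\beta\to\infty)\,.
\]
Up to additive constants, the resulting function of $s$ converges to $\ell s^2+\log s$. It is therefore not convex for large $\beta$.
\end{remark}

\begin{remark}[Divergence of BP]\label{rmk:diverge}
Take three real variables with $f_i(x_i)=x_i^2/2$, and three factors equal to $\frac32(x_1+x_2+x_3)^2$. If every $m_{a\to i}(x)$ equals $\exp(-x^2/2+\theta x)$, then one parallel BP step replaces $\theta$ by $-4\theta/3$.
\end{remark}

We write $W_2$ for the $2$-Wasserstein distance. The symbols $\lesssim$ and $O$ hide universal constants, and $\widetilde O$ also hides powers of the logarithms of the problem parameters.

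\section{The Bethe landscape of a log-concave model}\label{sec:landscape}

\subsection{Uniqueness and quadratic growth}

\begin{theorem}[Uniqueness]\label{thm:unique}
Assume \ref{LC}. Then $\cF$ has a unique minimizer $b^\star$ over $\LL$, and $b^\star$ is the one and only BP fixed point. Each $b^\star_\alpha$ is $\ell$-strongly log-concave, and $\sum_i\int|x_i-x_i^\star|^2\dd b_i^\star\le dD/\ell$.
\end{theorem}

\begin{theorem}[Talagrand inequality for the Bethe free energy]\label{thm:growth}
Assume \ref{LC}. For every $b\in\LL$ and every factor $a$,
\[
\cF(b)-\cF^\star\ge\frac\ell2\sum_{i=1}^dW_2^2(b_i,b_i^\star)\qquad\text{and}\qquad
\cF(b)-\cF^\star\ge\frac{\ell}{2\sqrt{|a|}}\,W_2^2(b_a,b_a^\star)\,.
\]
\end{theorem}

The constant in the first inequality is optimal, as translations of a product Gaussian show.

\begin{remark}
The fixed point problem of \citet[Definition 1.3]{LZh} on the $m$-regular tree is \eqref{eq:bp} for two variables with potential $U$, joined by $m$ copies of an even interaction $K(x_1-x_2)$. When $K$ is convex, their integrability condition and H\"older's inequality make the message $m_{a\to i}$ bounded, so the beliefs have finite second moments. Theorem~\ref{thm:unique} thus answers their uniqueness question affirmatively when $U'$ and $K'$ are Lipschitz.
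\end{remark}

Both theorems follow from two lemmas. The first lowers $\cF$ by a local Langevin move. The second says that beliefs which are barely changed by such moves are close to any fixed point.

\subsection{Langevin moves on a star}

Fix a variable $v$. The \emph{star} of $v$ has coordinates $x=x_v$ and $y=(y_a)_{a\ni v}$, where $y_a$ stands for $x_{a\setminus v}$. A variable that shares several factors with $v$ appears in $y$ once for each of them. Put
\[
U_v(x,y)=f_v(x)+\sum_{a\ni v}f_a(x,y_a)\,,\qquad q_v^y\propto\exp(-U_v(\cdot,y))\,,
\]
and let $(P_h^y)_{h\ge0}$ be the semigroup of the diffusion $\mathrm dZ_t=-\nabla_xU_v(Z_t,y)\dd t+\sqrt2\dd B_t$.

For $b\in\LL$, let $\nu_v$ be the law on the star under which $x\sim b_v$ and, given $x$, the $y_a$ are independent with laws $b_a(\cdot\mid x)$. Let $p_v^y$ be the law of $x$ given $y$ under $\nu_v$. With expectations over $y$, define
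\begin{equation}\label{eq:w}
w_v(h)^2=\E\,W_2^2(p_v^y,\,p_v^yP_h^y)\,,\qquad
\cE_v(h)=\E\bigl[\kl{p_v^y}{q_v^y}-\kl{p_v^yP_h^y}{q_v^y}\bigr]\,.
\end{equation}

\begin{lemma}[Descent]\label{lem:descent}
Suppose $\cF(b)<\infty$. For every $v$ and $h>0$ there is $b^h\in\LL$ such that $b^h_\alpha=b_\alpha$ if $v\notin\alpha$, $W_2(b_\alpha^h,b_\alpha)\le w_v(h)$ if $v\in\alpha$, and
\[
\cF(b)-\cF(b^h)\ge\cE_v(h)\ge w_v(h)^2/h\,.
\]
\end{lemma}

\subsection{Rigidity on the universal cover}

Let $\TT$ be the forest formed by the universal covers of the components of the factor graph. Its group $\Gamma$ of deck transformations acts transitively on the copies of each node. We consider random fields $X=(X_u)$ indexed by the variable nodes of $\TT$, with finite second moments and $\Gamma$-invariant law. For a copy $u$ of $v$, let $X_{\partial u}$ list the other variables in the factors adjacent to $u$. This is a value of the star coordinate $y$.

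We call an invariant law \emph{local} if there are kernels $(p_v)$ such that, for each copy $u$ of $v$, the law of $X_u$ given all other coordinates is $p_v^{X_{\partial u}}$. We then define $w_v(h)$ by \eqref{eq:w} with $y=X_{\partial u}$. We call the law \emph{Gibbs} if $p_v=q_v$ for all $v$.

Each $b\in\LL$ defines an invariant Markov field $\mu^b$, obtained by sampling a root and then proceeding outward with the kernels $b_a(\cdot\mid x_i)$. Its marginals are the $b_\alpha$ and its star laws are the $\nu_v$. It is local, with the kernels $p_v$ of the previous subsection. For two invariant laws, set
\[
\dbar(\mu,\mu')^2=\inf\sum_{v=1}^d\E|X_v-Y_v|^2\,,
\]
where the infimum is over invariant couplings, and $X_v,Y_v$ are the values at any one copy of $v$. If $\dbar(\mu,\mu')=0$, then $\mu=\mu'$.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $\mu$ be local with $w_v(h)\le s_vh$ for all $v$ and all $h>0$, and let $\mu'$ be Gibbs. Then
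\[
\ell\,\dbar(\mu,\mu')\le\Bigl(\sum_{v=1}^ds_v^2\Bigr)^{1/2}\,.
\]
In particular, there is at most one invariant Gibbs law.
\end{lemma}

No decay of the influence of boundary conditions on $\TT$ is claimed, and Remark~\ref{rmk:diverge} shows that it can fail. Invariance is what allows us to dispense with it.

\section{Bethe variational inference on random lifts}\label{sec:lifts}

In this section and the next, the variables are real-valued ($D=1$).

\subsection{Approximating the Bethe solution with a random lift}

An \emph{$N$-lift} of the factor graph is specified by a permutation $\sigma_{ia}$ of $[N]$ for each edge $(i,a)$. It has variables $x_{i,s}$ for $i\in[d]$ and $s\in[N]$, and the $s$-th copy of factor $a$ reads $x_{a,s}=(x_{i,\sigma_{ia}(s)})_{i\in a}$. Define
\[
V_\sigma(x)=\sum_\alpha\sum_{s=1}^Nf_\alpha(x_{\alpha,s})\,,\qquad Z_\sigma=\int e^{-V_\sigma}\,,\qquad\pi_\sigma=e^{-V_\sigma}/Z_\sigma\,.
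\]
Under \ref{LC}, every $V_\sigma$ is $\ell$-strongly convex and $L$-smooth, and its minimizer is given by $x_{i,s}=x_i^\star$. We write $\mu_i(x)=N^{-1}\sum_s\delta_{x_{i,s}}$, and we let $S$ denote an independent uniform element of $[N]$.

\begin{theorem}[Random lifts]\label{thm:lift}
Assume \ref{LC}. Let $N\ge(\kappa+\Delta)^2$ and
\[
\eta_N=\frac{\kappa\sqrt{k\,(\kappa+\Delta)}\,\log^2(dN)}{N^{1/4}}\,.
\]
Let the $\sigma_{ia}$ be independent and uniform, and let $X\sim\pi_\sigma$ given $\sigma$. Then
\[
\E\Bigl|\frac{\log Z_\sigma}{N}+\cF^\star\Bigr|\lesssim d\,\eta_N\,,\qquad
\ell\,\E\sum_{i=1}^dW_2^2(\mu_i(X),b_i^\star)\lesssim d\,\eta_N\,,
\]
and $\ell\,W_2^2(\law(X_{a,S}),b_a^\star)\lesssim\sqrt k\,d\,\eta_N$ for every factor $a$.
\end{theorem}

A random lift looks like a tree only up to depth of order $\log N$, so locality does not give polynomial constants. The proof, in Appendix~\ref{app:lifts}, uses entropy instead and has four stages:
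\begin{enumerate}
\item Any joint law of a lift and a configuration has free energy at least about $N\cF^\star$ (Lemma~\ref{lem:count}).
\item A lift planted by matching ranks of samples from $b^\star$ attains this value (Lemma~\ref{lem:plant}).
\item The planted lift is close to uniform in KL divergence (Lemma~\ref{lem:quiet}). This step applies Theorem~\ref{thm:unique} to a model with two replicas of each variable.
\item A uniform lift therefore attains the value too (Lemma~\ref{lem:unplant}), and Theorem~\ref{thm:growth} identifies its marginals.
\end{enumerate}

\subsection{Computational guarantees for Bethe VI}

Algorithm~\ref{alg} draws one lift and samples from it. It passes no messages and never integrates over the scope of a factor. Its initial point can be found by gradient descent on $V$.

\begin{algorithm}[h]
\caption{Langevin Monte Carlo on a random lift}\label{alg}
\begin{algorithmic}
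\State \textbf{Input:} lift size $N$, step size $h$, number of steps $T$, and $x^0$ with $\ell\,|x^0-x^\star|^2\le d$
\State Draw independent uniform permutations $\sigma_{ia}$, and set $\hat X_{i,s}\gets x_i^0$ for all $i,s$
\For{$t=1,\dots,T$}
\State $\hat X\gets\hat X-h\,\nabla V_\sigma(\hat X)+\sqrt{2h}\,\xi_t$, with independent $\xi_t\sim\mathcal N(0,I_{dN})$
\EndFor
\State \textbf{Output:} the measures $\mu_i(\hat X)$ and the samples $\hat X_{a,S}$
\end{algorithmic}
\end{algorithm}

\begin{theorem}[End-to-end guarantees for Bethe VI]\label{thm:alg}
Assume \ref{LC} and let $\eps\in(0,1)$. There is a choice of $N$, $h$, $T$ for which Algorithm~\ref{alg} evaluates each $\nabla f_\alpha$ at most
\[
NT=\widetilde O\bigl(\kappa^6k^2\,(\kappa+\Delta)^2/\eps^{10}\bigr)
\]
times, and its output satisfies
\[
\frac\ell d\,\E\sum_{i=1}^dW_2^2(\mu_i(\hat X),b_i^\star)\le\eps^2\,,\qquad
\frac\ell d\,W_2^2(\law(\hat X_{a,S}),b_a^\star)\le\sqrt k\,\eps^2\quad\text{for all }a\,.
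\]
Moreover, given $x^\star$ and access to values and gradients of the $f_\alpha$, one can estimate $\cF^\star$ to within $d\eps^2$, with probability at least $2/3$, in time polynomial in $d$, $\Delta$, $\kappa$ and $1/\eps$.
\end{theorem}

The errors above are normalized per coordinate. Replacing $\eps$ by $\eps/\sqrt d$ controls the total error, still at polynomial cost. When $k$, $\Delta$, $\kappa$ and $\eps$ are fixed, Algorithm~\ref{alg} runs in time nearly linear in $d$.

\section{Applications to mean-field VI and non-smooth models}\label{sec:apps}

Replace each factor $f_a$ by $r$ copies of $f_a/r$. This changes neither $\pi$ nor the constants $\ell$ and $L$, but it multiplies the KL terms of \eqref{eq:bethe} by $r$. The result is a fractional Bethe approximation \citep{WH}, and we denote its solution by $b^{(r)}$.

\begin{corollary}[Mean-field VI as a limit]\label{cor:mf}
Assume \ref{LC}, and let $\pi^\star$ minimize $\kl{\cdot}{\pi}$ over product measures. Then $\ell\,W_2^2(\bigotimes_ib_i^{(r)},\pi^\star)\le\kappa^2d/r$.
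\end{corollary}

Every $\ell$-strongly convex and $L$-smooth $V$ satisfies \ref{LC} with $f_i(x_i)=\ell x_i^2/2$ and a single factor. Theorem~\ref{thm:alg} thus implies polynomial-time mean-field VI in the full setting of \citet{JCP}. We do not claim better exponents for that special case.

Theorem~\ref{thm:growth} also allows non-smooth terms, such as $\ell_1$ penalties and hinge losses.

\begin{corollary}[Non-smooth potentials]\label{cor:nonsmooth}
Add a convex $G$-Lipschitz function $g_\alpha$ to each potential of a model satisfying \ref{LC}. The Bethe free energy still has a unique minimizer. Given also the proximal maps of the $g_\alpha$ and an initial point as in Algorithm~\ref{alg}, its beliefs can be approximated as in Theorem~\ref{thm:alg} in time polynomial in $d$, $\Delta$, $\kappa$, $G^2/\ell$ and $1/\eps$.
\end{corollary}

\section{Conclusion}

For log-concave graphical models, the Bethe approximation has a single stationary point, and this point can be computed by sampling from one larger log-concave measure. The guarantees known for mean-field VI therefore have counterparts for a non-convex approximation that retains dependence and is exact on trees.

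Several questions remain. We have not optimized the rate $N^{-1/4}$ in Theorem~\ref{thm:lift}, and we do not expect it to be sharp. Our counting argument discretizes each variable, so a different idea is needed for an algorithm that is polynomial in the block dimension $D$. Finally, our theorems concern the computation of $b^\star$. They do not bound its distance to the marginals of $\pi$ on graphs with short cycles.

\appendix

\section{Proofs for Section~\ref{sec:landscape}}\label{app:landscape}

Moving an affine function of $x_i$ from $f_a$ to $f_i$ changes none of $\cF$, $V_\sigma$, or the beliefs of the BP fixed points. After a translation, and up to an additive constant, we may therefore assume in all proofs that
\begin{equation}\label{eq:normal}
x^\star=0\,,\qquad f_\alpha(0)=0\,,\qquad\nabla f_\alpha(0)=0\quad\text{for all }\alpha\,.
\end{equation}
In particular, $f_\alpha\ge0$. The \emph{doubled model} has variables $(x_i,x_i')\in\R^{2D}$ and potentials $f_\alpha(x_\alpha)+f_\alpha(x_\alpha')$. It satisfies \ref{LC} with the same constants.

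\subsection{Descent and rigidity}

We use a standard fact about the Langevin semigroup $P_h$ of a strongly log-concave and log-smooth measure $q$ \citep[Section 11.2]{AGS}. If $p$ has finite second moment and $\kl pq<\infty$, then $\kl{pP_h}q$ decreases to zero, at a rate equal to the squared $W_2$-speed of the curve $h\mapsto pP_h$. By Cauchy--Schwarz,
\begin{equation}\label{eq:edi}
W_2^2(p,pP_h)\le h\,\bigl[\kl pq-\kl{pP_h}q\bigr]\,.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:descent}]
Let $\nu^h$ be the law on the star with the same $y$-marginal as $\nu_v$ and with conditional laws $p_v^yP_h^y$. Thus $\nu^0=\nu_v$. For $\alpha\ni v$, let $b_\alpha^h$ be the corresponding marginal of $\nu^h$, and leave the other beliefs unchanged. The law of each $y_a$ is unchanged, so $b^h\in\LL$. Coupling $\nu^0$ and $\nu^h$ with the same $y$ gives $W_2(b^h_\alpha,b_\alpha)\le w_v(h)$.

Since $\cF(b)<\infty$ and second moments are finite, all $\cH(b_\alpha)$ are finite, and so is $\cH(\nu^0)$. Up to terms that do not depend on $h$,
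\[
\cF(b^h)=\int U_v\dd\nu^h+\cH(b_v^h)+\sum_{a\ni v}\bigl[\cH(b_a^h)-\cH(b_v^h)\bigr]\le\int U_v\dd\nu^h+\cH(\nu^h)\,.
\]
The inequality is subadditivity of the entropy of $(y_a)_{a\ni v}$ given $x$. It is an equality at $h=0$, where the $y_a$ are conditionally independent. By the chain rule, the right side equals $\E\,\kl{p_v^yP_h^y}{q_v^y}$ plus a finite quantity that depends only on the law of $y$. Hence $\cF(b)-\cF(b^h)\ge\cE_v(h)$. Averaging \eqref{eq:edi} over $y$ gives the last inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
Let $h\in(0,1]$ and $\dbar=\dbar(\mu,\mu')$. Below, $C$ denotes constants that may depend on the model, on the $s_v$ and on the second moments of $\mu$ and $\mu'$, but not on $h$.

Choose an invariant coupling $(X,Y)$ whose costs $c_v=\E|X_v-Y_v|^2$ satisfy $\sum_vc_v\le\dbar^2+h^2$. For a copy $u$ of $v$, put
\[
A_v=\E\bigl\langle X_u-Y_u,\ \nabla_xU_v(X_u,X_{\partial u})-\nabla_xU_v(Y_u,Y_{\partial u})\bigr\rangle\,.
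\]
By invariance, $(X_\alpha,Y_\alpha)$ has the same law at all copies of $\alpha$. We can therefore regroup the terms by factor:
\begin{equation}\label{eq:monotone}
\sum_vA_v=\sum_\alpha\E\bigl\langle X_\alpha-Y_\alpha,\nabla f_\alpha(X_\alpha)-\nabla f_\alpha(Y_\alpha)\bigr\rangle\ge\ell\sum_vc_v\,.
\end{equation}

Now fix $v$ and update all its copies $u$ simultaneously, with independent randomness at different copies. First run the diffusions $P^{X_{\partial u}}$ and $P^{Y_{\partial u}}$ for time $h$ from $X_u$ and $Y_u$, driven by the same Brownian motion. Call the results $X_u'$ and $Y_u'$. Then, with $y=X_{\partial u}$, move $X_u'$ to $X_u''$ using a measurably chosen optimal coupling of $p_v^yP_h^y$ and $p_v^y$.

The update at one copy $u$ preserves $\mu$ and $\mu'$, because it preserves the conditional law at $u$. It reads only $u$ and $\partial u$, and no two copies of $v$ share a factor. Any finite-dimensional marginal of the updated fields is thus produced by finitely many such updates. It follows that the updated pair is again an invariant coupling of $\mu$ and $\mu'$.

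Up to time $h$, each diffusion moves by at most $C\sqrt h$ in $L^2$. The drift is Lipschitz and the noise cancels in the difference, so
\[
\E|X_u'-Y_u'|^2\le c_v-2hA_v+Ch^{3/2}\,.
\]
Also $\E|X_u''-X_u'|^2=w_v(h)^2\le s_v^2h^2$. Therefore
\[
\E|X_u''-Y_u'|^2\le c_v-2hA_v+2hs_v\sqrt{c_v}+Ch^{3/2}\,.
\]
The other costs are unchanged, and the total cost cannot fall by more than $h^2$. Hence $A_v\le s_v\sqrt{c_v}+C\sqrt h$. This holds for every $v$, with the same initial coupling. Summing over $v$ and using \eqref{eq:monotone},
\[
\ell\sum_vc_v\le\Bigl(\sum_vs_v^2\Bigr)^{1/2}\Bigl(\sum_vc_v\Bigr)^{1/2}+C\sqrt h\,.
\]
Let $h\to0$. The last assertion follows because a Gibbs law has $w_v=0$.
\end{proof}

\subsection{Fixed points and minimizers}

\begin{lemma}\label{lem:gibbs}
Let $b\in\LL$ consist of absolutely continuous measures. Then $b$ is a BP fixed point if and only if $\mu^b$ is Gibbs.
\end{lemma}
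\begin{proof}
The field $\mu^b$ is Gibbs exactly when, for each $v$, there is a function $C\ge0$ such that almost everywhere
\begin{equation}\label{eq:dlr}
b_v(x)\prod_{a\ni v}b_a(y_a\mid x)=C(y)\,e^{-U_v(x,y)}\,.
\end{equation}
If \eqref{eq:bp} holds, then
\begin{equation}\label{eq:cond}
b_a(y_a\mid x)\propto\frac{e^{-f_a(x,y_a)}}{m_{a\to v}(x)}\prod_{j\in a\setminus v}m_{j\to a}(y_{a,j})\,,
\end{equation}
and \eqref{eq:dlr} follows.

Conversely, assume \eqref{eq:dlr}. Integrating over $y$ shows that $b_v>0$ almost everywhere. For almost every $x$, the tensor product of the functions $y_a\mapsto b_a(y_a\mid x)e^{f_a(x,y_a)}$ is a positive multiple of $C$. Each of these functions is thus a multiple of a function that does not depend on $x$. So $b_ae^{f_a}$ is a function of $x_v$ times a function of $x_{a\setminus v}$. This is true for every $v\in a$, and hence $b_ae^{f_a}=\prod_{i\in a}m_{i\to a}(x_i)$ for some functions $m_{i\to a}$.

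Define $m_{a\to i}$ by the integral in \eqref{eq:bp}. Consistency gives $b_i=m_{i\to a}m_{a\to i}$, so the messages are positive and finite almost everywhere, and \eqref{eq:cond} holds. Substituting \eqref{eq:cond} into \eqref{eq:dlr} gives $b_v\propto e^{-f_v}\prod_{a\ni v}m_{a\to v}$. Dividing by $m_{a\to v}$ gives the remaining equation of \eqref{eq:bp}.
\end{proof}

\begin{lemma}\label{lem:exist}
Let $\mathcal I$ be a set of nodes with pairwise disjoint scopes, let $b'\in\LL$, and let $0\le\lambda<\ell$. Then $\Phi(b)=\cF(b)-\frac\lambda2\sum_{\alpha\in\mathcal I}W_2^2(b_\alpha,b'_\alpha)$ attains a finite minimum on $\LL$.
\end{lemma}
\begin{proof}
Let $\mathrm{MC}(b_\alpha)$ be the maximum of $\E\langle\xi,\xi'\rangle$ over couplings of $b_\alpha$ and $b_\alpha'$. Expanding the squares gives $\Phi=\tilde\cF+\lambda\sum_{\alpha\in\mathcal I}\mathrm{MC}(b_\alpha)+\text{const}$. Here $\tilde\cF$ is the Bethe free energy with single-site potentials $\tilde f_i$ equal to $f_i-\frac\lambda2|\cdot|^2$ on the scopes in $\mathcal I$, and to $f_i$ elsewhere. These are still strongly convex.

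Up to a constant, $\tilde\cF$ is a sum of non-negative weakly lower semicontinuous terms: the divergences of $b_i$ from the measures proportional to $e^{-\tilde f_i}$, the integrals $\int f_a\dd b_a$, and the KL terms of \eqref{eq:bethe}. The first of these grow at least linearly in the second moments, whereas $|\mathrm{MC}|$ grows at most like their square root. So a minimizing sequence has bounded second moments, and a subsequence converges weakly in $\LL$. Along it $\mathrm{MC}$ converges, because weak convergence with bounded second moments implies $W_1$-convergence, and $\xi'$ can be approximated in $L^2$ by bounded variables. The limit is a minimizer. Gaussian product beliefs show that the minimum is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
\textbf{Existence and uniqueness.} A minimizer $b^\star$ exists by Lemma~\ref{lem:exist} with $\lambda=0$. At any minimizer, Lemma~\ref{lem:descent} gives $\cE_v(h)\le0$ for all $h$. Letting $h\to\infty$ yields $p_v^y=q_v^y$ almost surely. So the Markov field of any minimizer is Gibbs. By Lemma~\ref{lem:gibbs}, $b^\star$ is a BP fixed point, and the Markov field of any BP fixed point is Gibbs. By Lemma~\ref{lem:rigid}, all of these fields coincide.

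\textbf{Log-concavity.} Let $\mu=\mu^{b^\star}$ and let $\cT$ be its tail $\sigma$-field. Let $\mu_2$ be the law of two copies of the field that are conditionally independent given $\cT$, so that
\[
\int\phi\otimes\psi\dd\mu_2=\E\bigl[\E[\phi\mid\cT]\,\E[\psi\mid\cT]\bigr]
\]
for bounded $\phi,\psi$. This law is invariant. Let $Q_u$ resample the coordinate at $u$ from its conditional law under $\mu$. The tower property gives $\E[Q_u\phi\mid\cT]=\E[\phi\mid\cT]$, so $Q_u\otimes Q_u$ preserves $\mu_2$. That is, $\mu_2$ is Gibbs for the doubled model. So is $\mu\otimes\mu$, and Lemma~\ref{lem:rigid} gives $\mu_2=\mu\otimes\mu$. Taking $\psi=\phi$ shows that $\cT$ is trivial.

Let $B_n$ be finite sets of variable nodes that increase to the set of all variable nodes of $\TT$ and contain the scope of a fixed copy of $\alpha$. The single-site conditional densities are positive, so they determine the conditional laws on finite sets \citep[Theorem 1.33]{Geo}. Thus, given the coordinates outside $B_n$, the density of $X_{B_n}$ is proportional to $\exp(-\sum f)$, the sum being over the potentials that involve $B_n$. This density is $\ell$-strongly log-concave, and by Pr\'ekopa's theorem so is the conditional law of $X_\alpha$. By backward martingale convergence and triviality of $\cT$, these conditional laws converge weakly to $b_\alpha^\star$ almost surely. The class of $\ell$-strongly log-concave laws is closed under weak limits.

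\textbf{Second moment.} Integration by parts under $q_v^y$ gives $\E\langle X_u,\nabla_xU_v(X_u,X_{\partial u})\rangle=D$. Summing over $v$ and using \eqref{eq:normal},
\[
dD=\sum_\alpha\int\langle x_\alpha,\nabla f_\alpha(x_\alpha)\rangle\dd b_\alpha^\star\ge\ell\sum_i\int|x_i|^2\dd b_i^\star\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Let $\mathcal I$ be either the set of all variables or the single factor $a$, and let $n$ be the common size of its scopes. Fix $0\le\lambda<\ell/\sqrt n$. Let $b$ minimize the functional $\Phi$ of Lemma~\ref{lem:exist} with $b'=b^\star$, and put $R_\alpha=W_2(b_\alpha,b_\alpha^\star)$.

Each variable $v$ lies in at most one $\alpha\in\mathcal I$. Set $s_v=\lambda R_\alpha$ if it does, and $s_v=0$ otherwise. The triangle inequality gives $W_2^2(b_\alpha^h,b_\alpha^\star)\ge R_\alpha^2-2R_\alpha w_v(h)$. By Lemma~\ref{lem:descent},
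\[
0\le\Phi(b^h)-\Phi(b)\le-w_v(h)^2/h+s_vw_v(h)\,.
\]
Hence $w_v(h)\le s_vh$. Write $\dbar=\dbar(\mu^b,\mu^{b^\star})$. Since the scopes are disjoint, $\sum_{\alpha\in\mathcal I}R_\alpha^2\le\dbar^2$. Lemma~\ref{lem:rigid} now gives $\ell\,\dbar\le\lambda\sqrt n\,\dbar$, which forces $b=b^\star$. Therefore $\Phi\ge\Phi(b^\star)=\cF^\star$ on $\LL$. Let $\lambda\uparrow\ell/\sqrt n$.
\end{proof}

\section{Proofs for Section~\ref{sec:lifts}}\label{app:lifts}

By rescaling, we take $\ell=1$ and $L=\kappa$. Then $\sum_\alpha L_\alpha|\alpha|\le d\kappa$. We set
\[
\delta=N^{-1/4}\,,\qquad\Lambda=d\,(\kappa+\Delta)\sqrt N\log^2N\,.
\]
Since $N\ge(\kappa+\Delta)^2\ge4$, we have $\Lambda\le Nd\,\eta_N$. We write $\unif$ for the uniform law on lifts, and $C$ for universal constants.

For a random lift $\sigma$ and a random configuration $X$ with $\E|X|^2<\infty$, having any joint law, define
\begin{align}
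\cG(\sigma,X)&=\E V_\sigma(X)+\E\,\cH(\law(X\mid\sigma))+\kl{\law(\sigma)}{\unif}\label{eq:G1}\\
&=\E V_\sigma(X)+\cH(\law(X))+\E\,\kl{\law(\sigma\mid X)}{\unif}\,.\label{eq:G2}
\end{align}
The two expressions agree by the chain rule.

\subsection{A counting bound}

The next lemma is a continuous, non-asymptotic form of the counting argument of \citet{Von}. We need it both for the original model and for the doubled model.

\begin{lemma}\label{lem:count}
Let $D\in\{1,2\}$ and $\cG(\sigma,X)<\infty$. Suppose that, for every translate of the partition of $\R^D$ into cubes of side $\delta$,
\[
\sum_{i=1}^d\ \sum_{\text{cubes }c}\sqrt{\theta_{i,c}}\le\Theta\,,\qquad\text{where}\quad\theta_{i,c}=\mathbb P(X_{i,s}\in c\text{ for some }s)\,.
\]
Then there is a random $\hat b\in\LL$ with
\[
N\,\E\cF(\hat b)\le\cG(\sigma,X)+C\,(d\kappa\sqrt N+\Delta\Theta\log N)\,.
\]
It satisfies $W_2(\hat b_i,\mu_i(X))\le\delta\sqrt D$ almost surely, and $W_2(\E\hat b_a,\law(X_{a,S}))\le\delta\sqrt{D|a|}$.
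\end{lemma}
\begin{proof}
\textbf{Construction.} Translate the partition by an independent uniform vector in $[0,\delta)^D$, and condition on this vector for now. Let $Y_{i,s}$ be the cube containing $X_{i,s}$. Let $\tau_i(c)$ count the indices $s$ with $Y_{i,s}=c$, and let $\tau=(\tau_i)_i$. Let $p_\alpha$ be the law of $Y_{\alpha,S}$ given $\tau$. Then $p_i=\tau_i/N$, and the $i$-th marginal of $p_a$ is $p_i$.

Obtain $\hat b_\alpha$ from $p_\alpha$ by replacing each cube with an independent uniform point in it. Then $\hat b\in\LL$ and the two distance bounds hold. With $\sS$ denoting Shannon entropy, which is finite here because second moments are finite,
\begin{equation}\label{eq:disc}
\cH(\hat b_i)=-\sS(p_i)-D\log\delta\,,\qquad
\operatorname{KL}\Bigl(\hat b_a\Bigm\|\bigotimes_{i\in a}\hat b_i\Bigr)=\sum_{i\in a}\sS(p_i)-\sS(p_a)\,.
\end{equation}

\textbf{Entropy.} Let $M$ be the number of edges of the factor graph. The uniform law maximizes entropy on a cube, and $\kl{\law(\sigma)}{\unif}=M\log N!-\sS(\sigma)$. So \eqref{eq:G1} gives
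\begin{equation}\label{eq:step1}
\cG(\sigma,X)\ge\E V_\sigma(X)-NdD\log\delta+M\log N!-\sS(Y,\sigma)\,.
\end{equation}
Write $\sigma_a=(\sigma_{ia})_{i\in a}$. The chain rule and subadditivity give
\[
\sS(Y,\sigma)\le\sS(\tau)+N\sum_i\E\,\sS(p_i)+\sum_a\sS(\sigma_a\mid Y)\,.
\]
To specify $\sigma_a$ given $Y$, first specify the list $(Y_{a,s})_{s\in[N]}$. Its entropy given $Y$ is at most its entropy given $\tau$, which is at most $N\,\E\,\sS(p_a)$ by subadditivity and concavity. After that, each $\sigma_{ia}$ has $\prod_c\tau_i(c)!$ possible values. Let $K_i$ be the number of cubes with $\tau_i(c)>0$. Stirling's bounds give
\[
\log\prod_c\tau_i(c)!\le\log N!-N\,\sS(p_i)+K_i\,(1+\tfrac12\log N)\,.
\]
Hence
\[
\sS(\sigma_a\mid Y)\le|a|\log N!-N\,\E\Bigl[\sum_{i\in a}\sS(p_i)-\sS(p_a)\Bigr]+(1+\tfrac12\log N)\sum_{i\in a}\E K_i\,.
\]
Now $\sum_i\E K_i=\sum_{i,c}\theta_{i,c}\le\Theta$. A variable in $\{0,\dots,N\}$ that is non-zero with probability $\theta$ has entropy at most $\theta\log(eN/\theta)\le\sqrt\theta\,(2+\log N)$. Thus $\sS(\tau)\le\Theta\,(2+\log N)$. Inserting these bounds into \eqref{eq:step1} and using \eqref{eq:disc},
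\begin{equation}\label{eq:step2}
\cG(\sigma,X)\ge\E V_\sigma(X)+N\,\E\Bigl[\cF(\hat b)-\sum_\alpha\int f_\alpha\dd\hat b_\alpha\Bigr]-C\Delta\Theta\log N\,.
\end{equation}

\textbf{Energy.} Now average over the translation as well. The measure $\E\hat b_\alpha$ is the law of $X_{\alpha,S}+\zeta$, where $\zeta$ has coordinates in $[-\delta,\delta]$ and has mean zero given $(\sigma,X,S)$. By smoothness,
\[
N\,\E\sum_\alpha\int f_\alpha\dd\hat b_\alpha\le\E V_\sigma(X)+\frac{ND\delta^2}2\sum_\alpha L_\alpha|\alpha|\le\E V_\sigma(X)+d\kappa\sqrt N\,.
\]
Combining this with \eqref{eq:step2} completes the proof.
\end{proof}

\subsection{The planted lift}

From now on the original model has $D=1$. Let $\bar m_i$ be the mean of $b_i^\star$. By Theorem~\ref{thm:unique}, $b_i^\star$ is $1$-strongly log-concave. It therefore has variance at most $1$, and
\begin{equation}\label{eq:tail}
b_i^\star\{|x-\bar m_i|\ge t\}\le2e^{-t^2/2}\,.
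\end{equation}
Let $r_a$ be $f_a$ minus its first-order Taylor polynomial at $\bar m_a=(\bar m_i)_{i\in a}$. Then $|\nabla r_a(z)|\le L_a|z-\bar m_a|$. The sum over $s$ of the affine part, evaluated at $x_{a,s}$, does not depend on the lift.

Draw independent variables $X_{i,s}\sim b_i^\star$ and $\Xi_{a,s}\sim b_a^\star$ for all $i$, $a$ and $s\in[N]$. Define $\sigma_{ia}(s)$ to be the index $t$ such that the rank of $X_{i,t}$ among $X_{i,1},\dots,X_{i,N}$ equals the rank of $\Xi_{a,s,i}$ among $\Xi_{a,1,i},\dots,\Xi_{a,N,i}$. Ties have probability zero. We call $(\sigma,X)$ the \emph{planted pair}.

\begin{lemma}\label{lem:plant}
The planted pair satisfies $\cG(\sigma,X)\le N\cF^\star+C\Lambda$.
\end{lemma}
\begin{proof}
We use \eqref{eq:G2}. First, $\cH(\law(X))=N\sum_i\cH(b_i^\star)$.

Next, given $X$, the lift $\sigma$ is a function of $\Xi$. If each $\Xi_{a,s}$ had law $\bigotimes_{i\in a}b_i^\star$, the same function would produce a uniform lift. The data processing inequality therefore gives
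\[
\kl{\law(\sigma\mid X)}{\unif}\le N\sum_a\operatorname{KL}\Bigl(b_a^\star\Bigm\|\bigotimes_{i\in a}b_i^\star\Bigr)\,.
\]

It remains to bound the energy. The single-site terms and the affine parts of the factors have exactly the expectations prescribed by $b^\star$. Since ranks are matched, $N^{-1}\sum_s(X_{i,\sigma_{ia}(s)}-\Xi_{a,s,i})^2$ is the squared $W_2$ distance between two empirical measures of $b_i^\star$. For a log-concave law on $\R$ with variance at most $1$, the expected squared $W_2$ distance to its $N$-point empirical measure is $O(N^{-1}\log N)$ \citep[Section 6]{BL}. Hence $\E|X_{a,S}-\Xi_{a,S}|^2\le|a|\,\omega^2$, where $\omega^2=CN^{-1}\log N$. By smoothness and Cauchy--Schwarz,
\[
\E\bigl[r_a(X_{a,S})-r_a(\Xi_{a,S})\bigr]\le L_a|a|\,(\omega+\omega^2/2)\,.
\]
It follows that $\E V_\sigma(X)\le N\sum_\alpha\int f_\alpha\dd b_\alpha^\star+Cd\kappa\sqrt{N\log N}$. Adding the three estimates proves the lemma.
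\end{proof}

\begin{lemma}\label{lem:quiet}
The planted lift satisfies $\kl{\law(\sigma)}{\unif}\lesssim\Lambda$.
\end{lemma}
\begin{proof}
Given $\sigma$, let $X'$ be an independent copy of $X$. Regard $(X,X')$ as a configuration on the lift $\sigma$ of the doubled model, and let $\cG_2$ be the corresponding functional. By \eqref{eq:G1},
\begin{equation}\label{eq:double}
\cG_2(\sigma,(X,X'))=2\,\cG(\sigma,X)-\kl{\law(\sigma)}{\unif}\,.
\end{equation}
The beliefs $b_\alpha^\star\otimes b_\alpha^\star$ form a BP fixed point of the doubled model. By Theorem~\ref{thm:unique} they are its global minimizer, so the minimum of its Bethe free energy is $2\cF^\star$.

Both $X_{i,s}$ and $X'_{i,s}$ have law $b_i^\star$. For an interval $I$ of length $\delta$, put $\vartheta_I=\min\{1,N b_i^\star(I)\}$. A square $I\times I'$ is occupied with probability at most $\min\{\vartheta_I,\vartheta_{I'}\}\le\sqrt{\vartheta_I\vartheta_{I'}}$. By \eqref{eq:tail},
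\[
\sum_{I,I'}\sqrt{\theta_{i,I\times I'}}\le\Bigl(\sum_I\vartheta_I^{1/4}\Bigr)^2\lesssim\frac{\log N}{\delta^2}\,.
\]
Lemma~\ref{lem:count} thus applies with $D=2$ and $\Theta\lesssim d\sqrt N\log N$. It gives $\cG_2\ge2N\cF^\star-C\Lambda$. Combine this with \eqref{eq:double} and Lemma~\ref{lem:plant}.
\end{proof}

\subsection{From the planted lift to a uniform lift}

\begin{lemma}\label{lem:unplant}
If $\sigma'\sim\unif$, then $-\E\log Z_{\sigma'}\le N\cF^\star+CNd\,\eta_N$.
\end{lemma}
\begin{proof}
Put $c_{ia}=L_a\sqrt{|a|}$, so that $\sum c_{ia}\le d\kappa\sqrt k$ and $\sum c_{ia}^2\le d\kappa^2k$, the sums being over edges. Equip the set of lifts with the weighted Hamming distance
\[
\varrho(\sigma,\sigma')=\sum_{(i,a)}c_{ia}\,\#\{s:\sigma_{ia}(s)\ne\sigma'_{ia}(s)\}\,.
\]

\textbf{Coupling the lifts.} Let $\phi$ be $1$-Lipschitz for $\varrho$. Following \citet{Mau}, reveal the values $\sigma'_{ia}(s)$ one at a time. The conditional laws given two possible values can be coupled to differ by a transposition. Each martingale increment of $\phi(\sigma')$ therefore lies in an interval of length $2c_{ia}$, and Hoeffding's lemma gives
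\[
\log\E\,e^{t(\phi(\sigma')-\E\phi(\sigma'))}\le t^2Nd\kappa^2k/2\,.
\]
By the Donsker--Varadhan inequality and Kantorovich duality, the planted lift $\sigma$ can be coupled with $\sigma'$ so that
\begin{equation}\label{eq:transport}
\E\varrho(\sigma,\sigma')\le\sqrt{2Nd\kappa^2k\,\kl{\law(\sigma)}{\unif}}\lesssim d\kappa\sqrt{k\,(\kappa+\Delta)}\,N^{3/4}\log N\,.
\end{equation}
The second inequality is Lemma~\ref{lem:quiet}.

\textbf{Keeping the configuration.} Let $X$ be the planted configuration, taken conditionally independent of $\sigma'$ given $\sigma$. Then $\law(X\mid\sigma')$ is a mixture of the laws $\law(X\mid\sigma)$. By the Gibbs variational principle and convexity of $\cH$,
\begin{align*}
-\E\log Z_{\sigma'}&\le\E V_{\sigma'}(X)+\E\,\cH(\law(X\mid\sigma'))\\
&\le\cG(\sigma,X)+\E\bigl[V_{\sigma'}(X)-V_\sigma(X)\bigr]\,.
\end{align*}

Let $R=\max_{i,s}|X_{i,s}-\bar m_i|$. On the box of half-width $R$ around $\bar m_a$, changing one argument changes $r_a$ by at most $2R\cdot L_a\sqrt{|a|}\,R$. Hence $|V_{\sigma'}(X)-V_\sigma(X)|\le2R^2\varrho(\sigma,\sigma')$. With $R_0^2=2\log(dN^2)$, the tail bound \eqref{eq:tail} and a union bound give $\E(R^2-R_0^2)_+\le4/N$. Since $\varrho\le Nd\kappa\sqrt k$ always, \eqref{eq:transport} yields
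\[
\E\bigl[V_{\sigma'}(X)-V_\sigma(X)\bigr]\le2R_0^2\,\E\varrho(\sigma,\sigma')+8d\kappa\sqrt k\lesssim Nd\,\eta_N\,.
\]
Lemma~\ref{lem:plant} completes the proof.
\end{proof}

\subsection{Proofs of the main guarantees}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
\textbf{Occupied intervals.} Let $\sigma$ have any law, and let $X\sim\pi_\sigma$ given $\sigma$. Each $V_\sigma$ is $1$-strongly convex and minimized at $0$, so integration by parts gives $\E|X|^2\le dN$. Thus the numbers $M_i=\E X_{i,S}^2$ satisfy $\sum_iM_i\le d$.

For an interval $c$ of the partition, let $t_c$ be its distance to $0$. There are $O(\sqrt N)$ intervals with $t_c\le N^{1/4}$. For the others, use $\theta_{i,c}\le N\,\mathbb P(X_{i,S}\in c)$ and Cauchy--Schwarz:
\[
\sum_{t_c>N^{1/4}}\sqrt{\theta_{i,c}}\le\sqrt{NM_i}\,\Bigl(\sum_{t_c>N^{1/4}}t_c^{-2}\Bigr)^{1/2}\lesssim\sqrt{NM_i}\,.
\]
Lemma~\ref{lem:count} therefore applies with $\Theta\lesssim d\sqrt N$, and gives
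\begin{equation}\label{eq:final}
N\cF^\star\le N\,\E\cF(\hat b)\le\cG(\sigma,X)+C\Lambda\,.
\end{equation}

\textbf{Beliefs.} For uniform $\sigma$ we have $\cG(\sigma,X)=-\E\log Z_\sigma$. So \eqref{eq:final} and Lemma~\ref{lem:unplant} give $\E\cF(\hat b)-\cF^\star\lesssim d\,\eta_N$. By Theorem~\ref{thm:growth} and convexity of $W_2^2$,
\[
\E\sum_iW_2^2(\hat b_i,b_i^\star)\lesssim d\,\eta_N\,,\qquad W_2^2(\E\hat b_a,b_a^\star)\lesssim\sqrt k\,d\,\eta_N\,.
\]
The distance bounds of Lemma~\ref{lem:count} transfer these estimates to $\mu_i(X)$ and $\law(X_{a,S})$, because $\sqrt k\,\delta^2\le\eta_N$.

\textbf{Free energy.} If $\sigma$ is drawn with probability proportional to $Z_\sigma$, then $\cG(\sigma,X)=-\log\E_\unif Z_\sigma$. So \eqref{eq:final} gives $\log\E_\unif Z_\sigma\le-N\cF^\star+C\Lambda$. For uniform $\sigma$, put $J=\log Z_\sigma+N\cF^\star$. Jensen's inequality gives $\E J_+\le\log(1+\E e^J)\lesssim\Lambda$, and Lemma~\ref{lem:unplant} gives $-\E J\le CNd\,\eta_N$. Hence $\E|J|=2\,\E J_+-\E J\lesssim Nd\,\eta_N$.
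\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Choose $N=\widetilde O(\kappa^4k^2(\kappa+\Delta)^2/\eps^8)$ so that $N\ge(\kappa+\Delta)^2$ and $\eta_N\le c\,\eps^2$, for a small universal $c>0$.

For a $1$-strongly convex and $\kappa$-smooth potential on $\R^n$ and $h\le2/(1+\kappa)$, \citet[Theorem 1]{DK} show that $T$ steps of Langevin Monte Carlo have $W_2$ error at most $(1-h)^TW_0+1.65\,\kappa\sqrt{hn}$, where $W_0$ is the initial error. Here $n=dN$ and $W_0\le2\sqrt{dN}$. Take $h=c\,\eps^2/\kappa^2$ and $T=O(\kappa^2\eps^{-2}\log(2/\eps))$. For each $\sigma$, we can then couple $\hat X$ with $X\sim\pi_\sigma$ so that $\E|\hat X-X|^2\le\eps^2dN/4$.

Given $\sigma$, $X$ and $\hat X$, both $\sum_iW_2^2(\mu_i(\hat X),\mu_i(X))$ and the average over $s$ of $|\hat X_{a,s}-X_{a,s}|^2$ are at most $|\hat X-X|^2/N$. The bounds on the beliefs follow from Theorem~\ref{thm:lift} and the triangle inequality. Each step evaluates each $\nabla f_\alpha$ exactly $N$ times.

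By Theorem~\ref{thm:lift} and Markov's inequality, $|N^{-1}\log Z_\sigma+\cF^\star|\le d\eps^2/2$ with probability at least $9/10$. Given the minimizer of a strongly convex and smooth potential, the algorithm of \citet{GLL} estimates its normalizing constant within a factor $2$, with probability at least $3/4$, in time polynomial in the dimension and the condition number. Apply it to $V_\sigma$ to get $\hat Z$, and return $-N^{-1}\log\hat Z$. The additional error is at most $N^{-1}\log2\le d\eps^2/2$.
\end{proof}

\section{Proofs for Section~\ref{sec:apps}}

\begin{proof}[Proof of Corollary~\ref{cor:mf}]
Let $\cF_r^\star$ be the minimum of the Bethe free energy of the replicated model, and let $Z=\int e^{-V}$. Using the marginals of $\pi^\star$ as beliefs gives $\cF_r^\star\le\kl{\pi^\star}\pi-\log Z$.

Let $\nu=\bigotimes_ib_i^{(r)}$, with marginals $\nu_a$, and let $G_a^2=\int|\nabla f_a|^2\dd\nu_a$. By Theorem~\ref{thm:unique} and \eqref{eq:normal}, $\nu$ is $\ell$-strongly log-concave and $\sum_aG_a^2\le L^2d/\ell$. Let $\gamma$ be the belief at one of the $r$ copies of $a$, and put $w=W_2(\gamma,\nu_a)$. By convexity of $f_a$ and the classical Talagrand inequality for $\nu_a$,
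\[
\frac1r\int f_a\dd\gamma+\kl\gamma{\nu_a}\ge\frac1r\int f_a\dd\nu_a-\frac{G_aw}r+\frac{\ell w^2}2\ge\frac1r\int f_a\dd\nu_a-\frac{G_a^2}{2\ell r^2}\,.
\]
Summing over all copies gives $\cF_r^\star\ge\kl\nu\pi-\log Z-\kappa^2d/(2r)$. Hence $\kl\nu\pi-\kl{\pi^\star}\pi\le\kappa^2d/(2r)$. The divergence $\kl\cdot\pi$ is $\ell$-strongly geodesically convex on the geodesically convex set of product measures, so this difference is at least $\frac\ell2W_2^2(\nu,\pi^\star)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonsmooth}]
Let $\cF^g$ be the Bethe free energy of the non-smooth model. It has a minimizer by the argument of Lemma~\ref{lem:exist}, since the added terms are Lipschitz in $W_1$.

For $t>0$, replace each $g_\alpha$ by its Moreau envelope $g_\alpha^t(x)=\inf_z\{g_\alpha(z)+|x-z|^2/(2t)\}$. This function is convex and $1/t$-smooth, and $g_\alpha-tG^2/2\le g_\alpha^t\le g_\alpha$. The smoothed model satisfies \ref{LC} with $L+(\Delta+1)/t$ in place of $L$. Its free energy obeys $\cF^t\le\cF^g\le\cF^t+\zeta_t$, where $\zeta_t=tG^2d(\Delta+1)/2$.

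Let $b^t$ minimize $\cF^t$. Any minimizer $b$ of $\cF^g$ satisfies $\cF^t(b)\le\cF^t(b^t)+\zeta_t$. By Theorem~\ref{thm:growth},
\[
\ell\sum_iW_2^2(b_i,b_i^t)\le2\zeta_t\,,\qquad\ell\,W_2^2(b_a,b_a^t)\le2\sqrt k\,\zeta_t\,.
\]
Letting $t\to0$ proves uniqueness. For the algorithm, choose $t$ so that $\zeta_t\le d\eps^2/8$, and apply Theorem~\ref{thm:alg} to the smoothed model with accuracy $\eps/2$. Its gradients are computed from the proximal maps. Its minimizer is within $\sqrt{2\zeta_t/\ell}$ of that of the non-smooth potential, so the initial error changes by at most a constant factor.
\end{proof}

\end{document}
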